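# Reflecting twice: a short proof of the two-parameter heavy-traffic limit for infinite-server queues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the Pang–Whitt functional central limit theorem for the $G/GI/\infty$ queue, with general arrivals and an arbitrary service-time law. Tightness comes from applying the reflection principle twice, once in order of arrival and once in order of departure. The finite-dimensional limits come from the classical central limit theorem. The proof uses no martingales, chaining or entropy bounds, and atoms need no separate treatment. The same inequality gives the workload limit under a finite second moment. We show that this condition is necessary, so the original finite-mean hypothesis for that part has to be corrected.

## 1. Introduction

Pang and Whitt [PW, Theorem 3.2] proved a functional central limit theorem for the numbers of customers in an infinite-server queue, classified by elapsed or residual service time.

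**Previous work.** The one-parameter limit for general service times goes back to Borovkov [Bo]. Glynn and Whitt [GW] treated finitely supported service laws. Following Louchard [L], Krichagina and Puhalskii [KP] expressed the one-parameter limit through the Kiefer process. We know of three approaches to the two-parameter problem.

- Pang and Whitt split the service law into atomic and continuous parts. For the first they extend [GW]. For the second they use convergence to the Kiefer process, a semimartingale decomposition, stopping-time tightness criteria for function-valued processes, and several lemmas of [KP].
- Pang and Zhou [PZ1, PZ2] use maximal inequalities obtained by chaining. This is the most direct method we know of. It also covers arrival-dependent and mixing service times, which we do not consider.
- Reed and Talreja [RT], extending Decreusefond and Moyal [DM], give a continuous-mapping proof. It requires a smooth bounded hazard rate and works in the weaker topology of tempered distributions.

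One could also condition on the arrivals and quote a uniform central limit theorem for triangular arrays [VW, §2.11]. That moves the chaining and the entropy estimates into the citation.

**What is new.** We give a complete proof whose only outside limit theorems are the i.i.d. central limit theorem, the continuous mapping theorem, and the standard criterion stated in §2.3. Convergence to the Kiefer process is proved along the way. All tightness estimates for the service noise come from one inequality, Lemma 1. We also find the exact moment condition for the workload limit and remove its assumption of a constant arrival rate.

The ingredients are classical. The decomposition into conditional mean and noise is that of [KP, PW]. Symmetrizing, reordering and applying Lévy's inequality is the method of Marcus and Zinn [MZ] for one-parameter empirical processes. Iterating a maximal inequality over coordinates, and bounding a modulus of continuity strip by strip, are familiar from [Wi, BW].

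## 2. The theorem

### 2.1 Notation

The $n$th system starts empty. Its arrival times are $0<\tau_1\le\tau_2\le\cdots$, with counting process $A_n$, and $\bar A_n=A_n/n$. Functions of time vanish at negative times. The assumptions are those of [PW].

**(A1)** $\hat A_n:=\sqrt n(\bar A_n-a)\Rightarrow\hat A$ in $D[0,\infty)$. Here $a$ is deterministic, continuous and nondecreasing with $a(0)=0$, and $\hat A$ has continuous paths.

**(A2)** The service times $\eta_i\ge0$ are i.i.d. copies of $\eta$, independent of the arrivals. Their distribution function $F$ is arbitrary and does not depend on $n$.

Let $\sigma_i=\tau_i+\eta_i$ be the departure times. For Borel $B\subset[0,\infty)$, $t\ge0$ and $u\in[0,\infty]$, put $p_B=P(\eta\in B)$ and

$$
X_n^B(t,u)=\sum_{i\le A_n(t)}1\{\eta_i\in B,\ \sigma_i>u\},\qquad
\Phi^Bz(t,u)=\int_B\big[z(t)-z(t\wedge(u-x))\big]\,dF(x).
\tag{1}
$$

We omit $B$ when $B=[0,\infty)$. Then $\Phi z(t,u)=\int_0^t(1-F(u-s))\,dz(s)$, where the integral is read by parts, as in [PW].

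The split arrivals, the queue lengths (residual, total and elapsed), the departures and the completed work are

$$
\begin{gathered}
A_n^B(t)=X_n^B(t,0),\qquad Q_n^r(t,y)=X_n(t,t+y),\qquad Q_n(t)=X_n(t,t),\\
Q_n^e(t,y)=X_n(t,t)-X_n((t-y)^+,t),\qquad D_n=A_n-Q_n,\qquad C_n(t)=\int_0^tQ_n(s)\,ds.
\end{gathered}
\tag{2}
$$

Their fluid versions $q^r,q,q^e,\dots$ are obtained by replacing $X_n^B$ by $\Phi^Ba$ and $A_n$ by $a$. The remaining work and the input of work are

$$
W_n(t,y)=\int_y^\infty Q_n^r(t,x)\,dx,\qquad I_n(t)=\sum_{i\le A_n(t)}\eta_i .
$$

When $E\eta<\infty$, their fluid versions are $\int_y^\infty q^r(t,x)\,dx$ and $a(t)E\eta$.

For each of these processes $Z_n$, with fluid version $z$, write $\hat Z_n=\sqrt n(Z_n/n-z)$. Whether $Q_n^e$ counts customers of age exactly $y$ is immaterial. It changes $\hat Q_n^e$ by at most the largest jump of $\hat A_n$, which is $o_P(1)$ on bounded time intervals.

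Finally, with $0/0=0$, put

$$
\hat F_n^{\bullet}=\sqrt n\Big(\frac{Q_n^\bullet}{Q_n}-\frac{q^\bullet}{q}\Big)\quad(\bullet=r,e),\qquad
\hat K_n(t,x)=\frac1{\sqrt n}\sum_{i\le nt}\big(1\{\eta_i\le x\}-F(x)\big).
$$

**The limit.** Let $H=L^2((0,\infty)\times[0,\infty),\,dr\,dF(x))$, with norm $\|\cdot\|$. Let $(Gf)_{f\in H}$ be a centred Gaussian process, independent of $\hat A$, with

$$
E[Gf\,Gg]=\int_0^\infty\operatorname{Cov}\big(f(r,\eta),g(r,\eta)\big)\,dr.
\tag{3}
$$

It is linear in $f$, and $E(Gf)^2\le\|f\|^2$. One can take $Gf=\iint f(r,F^{-1}(v))\,dU(r,v)$ for a standard Kiefer process $U$. Put

$$
\hat K(t,x)=G1_{(0,t]\times[0,x]}=U(t,F(x)),\qquad S^B(t)=G1_{(0,t]\times B}.
$$

By (3), the $S^B$ are jointly Brownian, with covariance rates $p_{B\cap B'}-p_Bp_{B'}$. For nondecreasing $z$ define

$$
k^B_{t,u}[z](r,x)=1_B(x)\,1\{z(t\wedge(u-x))<r\le z(t)\},
$$

and set

$$
\hat X^B(t,u)=\Phi^B\hat A(t,u)+Gk^B_{t,u}[a].
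\tag{4}
$$

Let $x_1,x_2,\dots$ be the atoms of $F$. The labels $j$, $d$ and $c$ stand for the sets $\{x_j\}$, $B_d=\{x_1,x_2,\dots\}$ and $B_c=[0,\infty)\setminus B_d$. Let $F_c$ be the law of $\eta$ given $\eta\in B_c$. If $p_c=0$, the terms labelled $c$ are absent.

### 2.2 Statement

Fix any $T<\infty$. Below, $\Rightarrow$ means weak convergence in the **uniform norm**, taken over $t\le T$ and all values of the second argument. This is the mode of convergence described in [PW, §2.3]. It is at least as strong as Skorokhod convergence. Countable families carry the product topology.

**Theorem.** *Assume (A1) and (A2). All the limits below hold jointly.*

**(i) Queue lengths.** *For any countable family of Borel sets $B$,*

$$
\big(\hat A_n,\hat K_n,(\hat X_n^B)_B\big)\Rightarrow\big(\hat A,\hat K,(\hat X^B)_B\big),
$$

*and each $\hat X^B$ has a version continuous on $[0,T]\times[0,\infty]$. The processes $\hat A_n^B,\hat Q_n^r,\hat Q_n,\hat Q_n^e,\hat D_n,\hat C_n$ converge to the continuous processes obtained by substituting $\hat X^B$ and $\hat A$ in (2). For $t$ in any compact subset of $\{q>0\}$,*

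$$
\hat F_n^\bullet\Rightarrow\hat F^\bullet:=(\hat Q^\bullet-\hat Q\,q^\bullet/q)/q\qquad(\bullet=r,e).
$$

**(ii) The Pang–Whitt form of the limit.** *We have $\hat A^B=p_B\hat A+S^B\circ a$ and*

$$
\begin{aligned}
\hat X(t,u)={}&\int_0^t(1-F_c(u-s))\,d\hat A^c(s)+\int_0^t\!\!\int_0^\infty1\{s+x>u\}\,d\hat K^c(p_ca(s),x)\\
&+\sum_j\big[\hat A^j(t)-\hat A^j(t\wedge(u-x_j))\big].
\end{aligned}
\tag{5}
$$

*The field $\hat K^c$ has the law of $U(\cdot,F_c(\cdot))$ and is independent of $(\hat A,S^c,S^d,(S^j)_j)$. The three terms have continuous versions. If $\hat A$ is a standard Brownian motion composed with $a$, then $\hat A^c$ and $\hat A^d$ are independent, and so are the three terms.*

**(iii) Work.** *If $E\eta^2<\infty$, then $\hat W_n$ and $\hat I_n$ converge to the continuous processes*

$$
\hat W(t,y)=\int_y^\infty\hat Q^r(t,x)\,dx,\qquad \hat I=(E\eta)\hat A+R\circ a .
$$

*The improper integral converges almost surely, uniformly in $t\le T$. The process $R(s)=G(x\,1\{r\le s\})$ is a Brownian motion with variance rate $\operatorname{Var}\eta$, independent of $\hat A$. Moreover $\hat C=\hat I-\hat W(\cdot,0)$.*

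**(iv) Sharpness.** *If $E\eta<\infty=E\eta^2$ and $a(t)>0$, then $(\hat W_n(t,y))_n$ is not tight for any finite $y$.*

**Relation to [PW, Theorem 3.2].** Parts (i) and (ii) give its part (a), since substituting (5) in (2) yields its representations of $\hat Q^r$ and $\hat Q^e$. Part (iii) gives its parts (b) and (c), without the assumption $a(t)=\lambda t$. The remaining differences are necessary corrections.

1. Its part (b) asserts the workload limit under $E\eta<\infty$ alone. By (iv), this is false whenever $E\eta^2=\infty$.
2. The ratio limits are undefined where $q=0$, in particular at $t=0$, and they need not extend there. For Poisson arrivals with $a(t)=t$ and $\eta\equiv1$, we have $\hat F^e(t,t/2)=(\hat A(t)/2-\hat A(t/2))/t$ for $0<t<1$. Its variance is $1/(4t)$.
3. Some formulas there need small repairs. The covariance rate of $S^d$ and $S^j$ is $p_cp_j$, as $S^d=-S^c$ requires. The Brownian term of $\hat I$ needs a factor $E\eta$. The inner Kiefer integral for $\hat Q^e$ must run over $[0,\infty)$. Also, $\hat K$ is continuous as a function of $(t,F(x))$, and $\hat K$ and $\hat K^c$ in general come from different Kiefer processes.

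### 2.3 The convergence criterion

Let $Z_n$ be random bounded functions on a totally bounded semimetric space $(S,\rho)$. Write $\omega(Z,\delta)=\sup_{\rho(s,s')<\delta}|Z(s)-Z(s')|$. Call $(Z_n)$ *equicontinuous* if

$$
\lim_{\delta\downarrow0}\limsup_nP(\omega(Z_n,\delta)>\varepsilon)=0\quad\text{for every }\varepsilon>0.
$$

We use the following standard criterion [VW, 1.5.4, 1.5.7 and 1.5.8].

> $Z_n$ converges weakly in the uniform norm to a process with uniformly continuous paths if and only if $(Z_n)$ is equicontinuous and its finite-dimensional distributions converge.

For joint convergence, apply it on a finite disjoint union of index sets. A countable family converges if its finite subfamilies do [VW, 1.4.8]. Weak convergence is defined with outer expectations as usual, but all suprema that we condition on the arrivals are measurable, by right-continuity.

We give $[0,T]\times[0,\infty]$ the metric $|t-t'|+|e^{-u}-e^{-u'}|$ and write $\|z\|_T=\sup_{t\le T}|z(t)|$. We write $Y^\circ=Y-EY$, where the expectation is conditional on the arrivals whenever they are involved.

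## 3. Three lemmas

**Lemma 1 (reflecting twice).** *Let $(w_i,\sigma_i)$, $i\le N$, be independent random points of $\mathbb R^2$ with $Ew_i^2<\infty$. Put*

$$
M=\max_{k\le N}\ \sup_u\Big|\sum_{i\le k}\big(w_i1\{\sigma_i>u\}\big)^\circ\Big|.
$$

*Then $EM^2\le16\,E\sum_iw_i^2$ and $EM^4\le192\,E\big(\sum_iw_i^2\big)^2$.*

*Proof.* We first recall Lévy's reflection argument. Let $v_i$ be fixed vectors in a normed space, let $\epsilon_i$ be independent fair signs, and put $Y_k=\sum_{i\le k}\epsilon_iv_i$. On the event $\{\max_k|Y_k|>\lambda\}$, reverse all signs after the first $k$ with $|Y_k|>\lambda$. This is a measure-preserving involution of that event. It turns $Y_N$ into a vector $Y_N'$ with $Y_N+Y_N'=2Y_k$, so at least one of $Y_N,Y_N'$ has norm greater than $\lambda$. Hence $P(\max_k|Y_k|>\lambda)\le2P(|Y_N|>\lambda)$, and

$$
E\max_k|Y_k|^p\le2E|Y_N|^p.
\tag{6}
$$

By right-continuity and monotone convergence, we may restrict $u$ to a finite set. Then $V_i=(w_i1\{\sigma_i>u\})_u$ are independent finite-dimensional vectors, which we measure in the maximum norm. Let $(V_i')$ be an independent copy, and take the signs independent of both sequences. Jensen's inequality, the symmetry of $V_i-V_i'$ and Minkowski's inequality give, for $p\in\{2,4\}$,

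$$
EM^p\le E\max_k\Big|\sum_{i\le k}(V_i-V_i')\Big|^p
=E\max_k\Big|\sum_{i\le k}\epsilon_i(V_i-V_i')\Big|^p
\le2^pE\max_k\Big|\sum_{i\le k}\epsilon_iV_i\Big|^p.
$$

Condition on all the $(w_i,\sigma_i)$ and apply (6). This gives

$$
EM^p\le2^{p+1}E\max_u\Big|\sum_{i:\,\sigma_i>u}\epsilon_iw_i\Big|^p.
$$

Under the same conditioning, list the indices in decreasing order of $\sigma_i$. Each sum on the right is a partial sum in that order, so (6) applies again:

$$
EM^p\le2^{p+2}E\Big|\sum_i\epsilon_iw_i\Big|^p.
$$

Given the $w_i$, the last sum has second moment $\sum w_i^2$ and fourth moment at most $3(\sum w_i^2)^2$. ∎

A strip containing a fraction $h$ of the points therefore has normalized fourth moment of order $h^2$. Summing over about $1/h$ strips leaves something small, so a single partition is enough.

**Lemma 2 (strips).** *Let $0<t_1\le\dots\le t_N\le T$ be fixed, and let $(b_i,\sigma_i)$ be independent random points of $\{0,1\}\times(0,\infty)$. Put*

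$$
Z(t,u)=\sum_{i:\,t_i\le t}\big(b_i1\{\sigma_i>u\}\big)^\circ .
$$

*Partition $(0,T]$ and $(0,\infty]$ into finitely many intervals $(\alpha,\beta]$. Suppose that each interval of the first partition contains at most $m$ of the $t_i$, and each interval of the second contains in expectation at most $m$ of the $\sigma_i$. Then, for all $\lambda>0$,*

$$
P(\omega(Z,\delta)>\lambda)\le \kappa N(m+1)/\lambda^4,
$$

*where $\kappa$ is an absolute constant and $\delta>0$ depends only on the partitions.*

*Proof.* For an interval $J$ of the first partition put $w_i=b_i1\{t_i\in J\}$. For an interval $J$ of the second put $w_i=b_i1\{\sigma_i\in J\}$. Let $M_J$ be the corresponding maximum in Lemma 1.

Here $\sum_iw_i^2$ is a sum of independent indicators, with some mean $m_J\le m$. Its second moment is at most $m_J^2+m_J$. Since $\sum_Jm_J\le2N$,

$$
E\max_JM_J^4\le192\sum_Jm_J(m_J+1)\le384\,N(m+1).
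$$

Move one coordinate of $(t,u)$ within the closure of an interval $J$ of its partition. The increment of $b_i1\{t_i\le t,\ \sigma_i>u\}$ is unchanged if $b_i$ is replaced by $w_i$. So $Z$ changes by at most $2M_J$.

Let $\delta$ be the smallest diameter of an interval in our metric. Two points at distance less than $\delta$ are joined by at most four such moves. Thus $\omega(Z,\delta)\le8\max_JM_J$, and Markov's inequality finishes the proof. ∎

For $f\in H$ vanishing for large $r$, define

$$
f_{n,i}(x)=n\int_{(i-1)/n}^{i/n}f(r,x)\,dr,\qquad
G_nf=\frac1{\sqrt n}\sum_i\Big(f_{n,i}(\eta_i)-\int f_{n,i}\,dF\Big).
$$

**Lemma 3.** *We have $E(G_nf)^2\le\|f\|^2$. The finite-dimensional distributions of $(\hat A_n,G_n)$ converge to those of $(\hat A,G)$.*

*Proof.* By independence and Jensen's inequality,

$$
E(G_nf)^2\le n^{-1}\sum_iEf_{n,i}(\eta)^2\le\|f\|^2 .
$$

Suppose first that $f$ is a finite sum $\sum_l1_{(r_{l-1},r_l]}(r)\,g_l(x)$, with $r_0<r_1<\cdots$ and $g_l\in L^2(F)$. Up to boundary terms that are $O(n^{-1/2})$ in $L^2$, $G_nf$ is a sum of normalized i.i.d. sums over disjoint blocks. The classical central limit theorem gives $G_nf\Rightarrow Gf$.

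Such functions are dense in $H$, and $G_n$ and $G$ are linear contractions into $L^2(P)$. Hence the convergence holds for every $f$. Linearity and the Cramér–Wold device give joint convergence. Finally, $G_n$ is independent of $\hat A_n$. ∎

## 4. Proof of (i)

Customer $i$ is counted in $X_n^B(t,u)$ exactly when $\eta_i\in B$ and $u-\eta_i<\tau_i\le t$. Since $\tau_i\le s$ is equivalent to $i\le A_n(s)$,

$$
X_n^B(t,u)=\sum_ik^B_{t,u}[\bar A_n](i/n,\eta_i).
$$

The kernel is constant in $r$ on each interval $((i-1)/n,i/n]$. The conditional mean of the sum, given the arrivals, is $\Phi^BA_n(t,u)$. Therefore

$$
\hat X_n^B=\Phi^B\hat A_n+\xi_n^B,\qquad
\xi_n^B(t,u)=\frac1{\sqrt n}\sum_{i\le A_n(t)}\big(1\{\eta_i\in B,\sigma_i>u\}\big)^\circ=G_nk^B_{t,u}[\bar A_n].
\tag{7}
$$

**Finite-dimensional distributions.** For each $x$, the kernels $k^B_{t,u}[\bar A_n]$ and $k^B_{t,u}[a]$ differ on an $r$-set of measure at most $2\|\bar A_n-a\|_T$. By (A1),

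$$
\big\|k^B_{t,u}[\bar A_n]-k^B_{t,u}[a]\big\|^2\le2\|\bar A_n-a\|_T\to0\quad\text{in probability}.
$$

Apply the bound of Lemma 3 and Chebyshev's inequality conditionally on the arrivals. This gives

$$
\xi_n^B(t,u)=G_nk^B_{t,u}[a]+o_P(1).
\tag{8}
$$

Also $\hat K_n(t,x)=G_n1_{(0,t]\times[0,x]}+O(n^{-1/2})$. Lemma 3 now gives the joint finite-dimensional limits of $\hat A_n$, $\hat K_n$ and the $\xi_n^B$.

**Equicontinuity.** Fix $h\in(0,1)$. Partition $(0,T]$ and $(0,T+1/h]$ into intervals shorter than $h$, and add $(T+1/h,\infty]$ to the second partition. Condition on the arrivals, and consider the $N=A_n(T)$ customers who arrive by time $T$.

An interval $J=(\alpha,\beta]$ shorter than $h$ contains at most $n\,\omega(\bar A_n,h)$ of their arrival times, the modulus being taken on $[0,T]$. The same bound holds for their expected departures, because

$$
\sum_{i\le N}P(\sigma_i\in J\mid A_n)=\int\#\{i\le N:\tau_i\in J-x\}\,dF(x)\le n\,\omega(\bar A_n,h).
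$$

This holds for every $F$, which is why atoms cause no difficulty. The unbounded interval contains in expectation at most $N\,P(\eta>1/h)$ departures.

Lemma 2, with $t_i=\tau_i$, $b_i=1\{\eta_i\in B\}$ and $\lambda=\varepsilon\sqrt n$, gives a $\delta$ independent of $n$ such that

$$
P\big(\omega(\xi_n^B,\delta)>\varepsilon\mid A_n\big)\le\frac{\kappa\bar A_n(T)}{\varepsilon^4}\Big[\omega(\bar A_n,h)+\bar A_n(T)P(\eta>1/h)+\frac1n\Big].
$$

The left side is at most $1$, and $\|\bar A_n-a\|_T\to0$ in probability. By bounded convergence,

$$
\limsup_nP\big(\omega(\xi_n^B,\delta)>\varepsilon\big)\le\frac{\kappa\,a(T)}{\varepsilon^4}\big[\omega(a,h)+a(T)P(\eta>1/h)\big].
$$

The right side tends to $0$ with $h$, so $(\xi_n^B)$ is equicontinuous.

For $\hat K_n$, realize $\eta_i=F^{-1}(\upsilon_i)$ with independent uniform variables $\upsilon_i$. Then $\hat K_n(t,x)=-n^{-1/2}Z(t,F(x))$, where $Z$ is the field of Lemma 2 with $t_i=i/n$, $b_i=1$, $\sigma_i=\upsilon_i$ and $N=\lfloor nT\rfloor$. The same partitions work with $m=n(T+1)h+1$. So $(\hat K_n)$ is equicontinuous for the totally bounded semimetric $|t-t'|+|F(x)-F(x')|$.

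Finally, $(\hat A_n)$ is equicontinuous by (A1).

**Conclusion.** By the criterion, $\hat A_n$, $\hat K_n$ and the $\xi_n^B$ converge jointly, and each field $Gk^B_{t,u}[a]$ has a continuous version.

The linear map $\Phi^B$ has norm at most $2$ for the uniform norms. By dominated convergence, it sends continuous functions vanishing at $0$ to continuous fields. Hence (7) gives $\hat X_n^B\Rightarrow\hat X^B$. The maps in (2) are also bounded and linear, and they preserve continuity. This gives the limits of the processes in (2).

For the ratios, wherever $q>0$ and $Q_n>0$ we have

$$
\hat F_n^\bullet=\frac{\hat Q_n^\bullet-\hat Q_n\,q^\bullet/q}{Q_n/n}.
$$

Since $Q_n/n\to q$ uniformly in probability, the continuous mapping theorem applies on every compact subset of $\{q>0\}$. ∎

## 5. Proof of (ii)

This section only rewrites the limit (4). Setting $u=0$ there gives $\hat A^B=p_B\hat A+S^B\circ a$.

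**The atoms.** At each $(t,u)$, both terms of (4) are countably additive in $B$, the first pathwise and the second in $L^2$. So $\hat X=\hat X^c+\hat X^d$, and $\hat X^d=\sum_j\hat X^j$ with convergence in probability. Directly from (4),

$$
\hat X^j(t,u)=\hat A^j(t)-\hat A^j(t\wedge(u-x_j)).
$$

Thus the third term of (5) is the continuous field $\hat X^d$.

**The continuous part.** Put

$$
\Pi f(r,x)=1_{B_c}(x)\int f(r,x')\,dF_c(x'),\qquad G^cf=G(1_{B_c}f-\Pi f).
$$

For each $r$, the function $1_{B_c}f-\Pi f$ vanishes off $B_c$ and has $F$-mean zero. By (3), $G^c$ is uncorrelated with $(S^c,S^d,(S^j)_j)$, hence independent of it. The covariance of $G^c$ is $p_c$ times the expression (3) computed under $F_c$. Therefore

$$
\hat K^c(p_cs,x):=G^c1_{(0,s]\times[0,x]}
$$

has the stated law and independence.

With $k=k_{t,u}[a]$, equation (4) reads $\hat X^c(t,u)=\Phi^c\hat A(t,u)+G\Pi k+G^ck$. A bounded linear map commutes with integration, so

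$$
G\Pi k=\int\big[S^c(a(t))-S^c(a(t\wedge(u-x)))\big]\,dF_c(x).
$$

Adding $\Phi^c\hat A(t,u)$ gives $\int[\hat A^c(t)-\hat A^c(t\wedge(u-x))]\,dF_c(x)$. This is the first term of (5), and it is continuous.

The second term of (5) is defined in [PW, §6.3] as a mean-square limit of Riemann sums. For a partition $0=s_0<\dots<s_m=t$, the Riemann sum is $G^c$ applied to

$$
\sum_l1\{a(s_{l-1})<r\le a(s_l)\}\,1\{s_l+x>u\}.
$$

For each $x$, this function differs from $k$ within at most one interval $(a(s_{l-1}),a(s_l)]$. It therefore tends to $k$ in $H$ as the mesh tends to $0$, so the second term equals $G^ck$. It is continuous because it is $\hat X^c$ minus the first term.

**Independence.** If $\hat A$ is a standard Brownian motion composed with $a$, then the $\hat A^B$ are jointly Gaussian with

$$
\operatorname{Cov}\big(\hat A^B(t),\hat A^{B'}(t')\big)=a(t\wedge t')\,p_{B\cap B'}.
$$

Hence $\hat A^c$, $(\hat A^d,(\hat A^j)_j)$ and $\hat K^c$ are independent. ∎

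*Remark.* The same Riemann sums show that $Gk_{t,u}[a]=\int_0^t\int_0^\infty1\{s+x>u\}\,d\hat K(a(s),x)$. By (i), this integral has a continuous version for every $F$. The discontinuity described in [PW, Remark 3.3], which motivated splitting $F$, therefore does not occur.

## 6. Proof of (iii) and (iv)

Assume $E\eta<\infty$. Work that has arrived is either completed or remaining, so $I_n=C_n+W_n(\cdot,0)$. The fluid versions satisfy the same identity, by Fubini's theorem. Hence, for finite $y$,

$$
\hat W_n(t,y)=\hat I_n(t)-\hat C_n(t)-\int_0^y\hat Q_n^r(t,x)\,dx.
\tag{9}
$$

We also have

$$
\hat I_n(t)=(E\eta)\hat A_n(t)+Y_n(t),\qquad
Y_n(t)=\frac1{\sqrt n}\sum_{i\le A_n(t)}\eta_i^\circ.
\tag{10}
$$

**Proof of (iii).** Let $t\le T$, $y\ge L>0$ and $u=t+y$. Integrating (7) gives

$$
\hat W_n(t,y)=\int_y^\infty\Phi\hat A_n(t,t+x)\,dx+\frac1{\sqrt n}\sum_{i\le A_n(t)}\big((\sigma_i-u)^+\big)^\circ.
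$$

By (1), $|\Phi z(t,t+x)|\le2\|z\|_TP(\eta>x)$. So the first term is bounded in absolute value by $2\|\hat A_n\|_T\,E(\eta-L)^+$.

For the second term, put $w_i=\sigma_i1\{\sigma_i>L\}$. Since $u\ge L$,

$$
(\sigma_i-u)^+=\int_0^1w_i\,1\{\sigma_i>u/\theta\}\,d\theta.
$$

The second term is thus an average of sums of the kind in Lemma 1. It is bounded by $M/\sqrt n$, uniformly in $t\le T$ and $y\ge L$, where

$$
E[M^2/n\mid A_n]\le16\,\bar A_n(T)\,E\big[(T+\eta)^2;\ T+\eta>L\big].
$$

Since $E\eta^2<\infty$, these two bounds give, for every $\varepsilon>0$,

$$
\lim_{L\to\infty}\limsup_nP\Big(\sup_{t\le T,\ y\ge L}|\hat W_n(t,y)|>\varepsilon\Big)=0.
\tag{11}
$$

Set $\hat W_n(t,\infty)=0$ and write

$$
\hat W_n(t,y)=\int_{y\wedge L}^L\hat Q_n^r(t,x)\,dx+\hat W_n(t,y\vee L).
$$

For each $L$, the integral is equicontinuous on $[0,T]\times[0,\infty]$, by (i). Together with (11), this shows that $(\hat W_n)$ is equicontinuous. So is $\hat I_n=\hat C_n+\hat W_n(\cdot,0)$.

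Next, $Y_n(t)=G_n(x\,1\{r\le\bar A_n(t)\})$. This kernel is at squared distance $E\eta^2\,|\bar A_n(t)-a(t)|$ from $x\,1\{r\le a(t)\}$. As in (8), we may replace it by the latter at a cost of $o_P(1)$. Lemma 3, (10) and the criterion give $\hat I_n\Rightarrow\hat I$, jointly with the limits in (i).

By (9), the finite-dimensional distributions of $\hat W_n$ now converge jointly with everything else. The criterion gives a limit $\hat W$ that is continuous on $[0,T]\times[0,\infty]$, vanishes at $y=\infty$, and satisfies the limiting form of (9). In particular $\hat C=\hat I-\hat W(\cdot,0)$, and

$$
\int_y^L\hat Q^r(t,x)\,dx=\hat W(t,y)-\hat W(t,L)\longrightarrow\hat W(t,y)
$$

uniformly as $L\to\infty$. ∎

**Proof of (iv).** By (i), (9) and (10), the difference $\hat W_n(t,y)-Y_n(t)$ is tight. It suffices to show that $Y_n(t)$ is not.

Let $\varphi$ be the characteristic function of $\eta$, and let $\eta'$ be an independent copy of $\eta$. For $\theta\ne0$, Fatou's lemma gives

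$$
\liminf_n\,n\big(1-|\varphi(\theta/\sqrt n)|^2\big)
=\liminf_n\,nE\Big[1-\cos\frac{\theta(\eta-\eta')}{\sqrt n}\Big]
\ge\frac{\theta^2}2E(\eta-\eta')^2=\infty.
$$

Conditioning on the arrivals, we obtain

$$
|Ee^{i\theta Y_n(t)}|\le|\varphi(\theta/\sqrt n)|^{na(t)/2}+P\big(\bar A_n(t)<a(t)/2\big)\longrightarrow0.
$$

A subsequential weak limit would have a characteristic function vanishing at every $\theta\ne0$. This contradicts continuity at $0$. ∎
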